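\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Global Torelli theorems for Landau-Ginzburg models}
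\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a global Torelli theorem for the Landau-Ginzburg models defined by anticanonical Lefschetz pencils on Fano manifolds of dimension at least three. The critical values and the monodromy of the vanishing cycles in the affine fibers determine the manifold and the pencil. No genericity is assumed. The theorem extends, with no lower bound on the degree, to Lefschetz pencils on Calabi-Yau, abelian, canonically embedded and other varieties. In the anticanonical case we also decide which motions of the critical values come from deformations of the potential. The proofs combine isomonodromic deformations with the Hodge theory of forms adapted to a potential.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the global geometry of the moduli of Landau-Ginzburg models, that is, of pairs $(Y,w)$ formed by a smooth quasi-projective variety and a regular function. Katzarkov, Kontsevich and Pantev \cite{KKP} developed the local theory for Calabi-Yau models with a tame compactification. The deformations are unobstructed, and their tangent space is a Hodge piece of the cohomology of $Y$ relative to a fiber. As for compact Calabi-Yau manifolds, the next question is the Torelli problem: do the linear data attached to a model determine it?

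Dimension one is a guide. By Riemann's existence theorem, a curve with a meromorphic function is determined by the critical values and the monodromy. In higher dimension the monodromy acts on vanishing cycles. One could try to recover the fibers from their Hodge structures, but even for hypersurfaces the general results are generic Torelli theorems \cite{Do,Gr,Vo2}, and global Torelli fails for Calabi-Yau threefolds \cite{OR}. The closest results to ours come from singularity theory. Looijenga, Deligne and Hertling--Roucairol showed that critical values and vanishing cycles determine the Morsifications of simple and simple elliptic singularities (see \cite{Lo,HR}). There the critical values are local coordinates on the parameter space, whereas a pencil usually has many more critical values than moduli.

Let $X$ be a connected complex projective manifold of dimension $n\geq3$ and let $D\subset X$ be a smooth very ample divisor. Put $Y=X-D$ and $V=H^0(X,\cO(D))\subset\cO(Y)$. We call $w\in V$ a \emph{Lefschetz potential}, and $(X,D,w)$ a \emph{Lefschetz model}, if $1$ and $w$ span a Lefschetz pencil $\{D_t\}_{t\in\PP^1}$. Thus $D_\infty=D$, the base locus $B$ is a transverse intersection, and each singular member has a single singular point, which is a node. Let $\Sigma\subset\C$ be the set of critical values and put $Y_t=D_t-B$. The vanishing cycles span two local systems on $\PP^1-\Sigma$, with fibers
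\[
\LL_t\subset H_{n-1}(Y_t,\C),\qquad \VV_t\subset H_{n-1}(D_t,\C).
\]
We say that $(X,D)$ is \emph{balanced} if one of the following holds.
\begin{itemize}
\item[(B1)] $K_X\sim mD$ for an integer $m\geq-1$.
\item[(B2)] $H^0(X,\Omega^{n-1}_X)=0$, and for some integer $m\geq0$ the system $|K_X-mD|$ is base point free and $|(2m+1)D-K_X|$ is nonempty.
\end{itemize}
We call the case $m=-1$ \emph{anticanonical}. In that case $Y$ is Calabi-Yau, and the blow-up of $X$ along $B$ is a tame compactification of $(Y,w)$ in the sense of \cite{KKP}.

\begin{thm}\label{main}
Let $(X,D,w)$ and $(X',D',w')$ be Lefschetz models of the same dimension $n\geq3$ with the same critical values. Suppose that $(X,D)$ is balanced, that $\LL\cong\LL'$ if $(X,D)$ is anticanonical, and that $\VV\cong\VV'$ otherwise.
\begin{itemize}
\item[(a)] There is a birational morphism $g:Y\to Y'$ with $w=w'\circ g$ and $g^*V'\subset V$. In other words, $X'$ is a birational linear projection of $X$, compatible with the pencils.
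\item[(b)] If $(X',D')$ is also balanced, there is a unique isomorphism $(X,D,w)\cong(X',D',w')$.
\end{itemize}
\end{thm}

So $N=|\Sigma|$ complex numbers and $N$ matrices determine a balanced model. The isomorphism of local systems need not respect lattices, pairings or Hodge filtrations. The projections in (a) do occur (Example~\ref{projection}), so (b) is false for arbitrary Lefschetz models.

The proof does not reconstruct the fibers. We show that the monodromy alone singles out the motions of the critical values that come from varying $w$ in $V$. Deforming the local system isomonodromically, we obtain a map from potentials on $Y'$ to potentials on $Y$. We then prove that this map is linear. As the potentials vary, their critical points sweep out the two varieties, and this produces $g$. The argument rests on a Hodge theoretic statement, Theorem~\ref{periods}: every section with the local behavior of a period is a period. We deduce it from the degeneration theorem of \cite{KKP,ESY}.

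Using critical values as isomonodromic parameters is an idea of K.~Saito and Dubrovin \cite{Sa,Du}. The bundle of periods is a global form of Brieskorn's lattice \cite{Br}. Recovering a variety from its tangent hyperplanes is projective duality, as in Andreotti's proof of the Torelli theorem for curves.

In Section~\ref{sec:further} we prove an existence theorem for anticanonical models and give an arithmetic application. Throughout, the fiber at infinity is smooth. Our results therefore do not cover the mirrors of Fano manifolds, where that fiber is degenerate.

\section{Monodromy of Landau-Ginzburg models}

In this section we prove Theorem~\ref{main}. We first reduce it to Theorem~\ref{periods}, which is then proved in Section~\ref{sec:hodge}. Homology has complex coefficients.

\subsection{Lefschetz models}

Write $\Sigma=\{c_1,\dots,c_N\}$ and let $x_j\in Y$ be the critical point over $c_j$. Choose a regular value $b\in\C$ and paths from $b$ to the $c_j$ that meet only at $b$. They define thimbles $\Gamma_j$ and vanishing cycles $\delta_j=\partial\Gamma_j$. Put
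\[
A_k=H^0(X,K_X(kD)),
\]
viewed as a space of $n$-forms on $Y$. We use the following classical facts \cite{La,Vo1,De}.

\begin{itemize}
\item[(L1)] The singular members of $V$ form a hypersurface $\{\Delta=0\}$ of degree $N$ (we assume $N>0$). A potential $w$ is Lefschetz exactly when $\Delta(w-t)$ has $N$ distinct roots, and then $\Delta(w-t)=\Delta(1)\prod_j(c_j-t)$.
\item[(L2)] $H_a(Y,Y_b)=0$ for $a\neq n$, and the thimbles form a basis of $H_n(Y,Y_b)$. Hence $\LL_b=\ker(H_{n-1}(Y_b)\to H_{n-1}(Y))$. Since $Y_b$ is affine, $H_n(Y)$ is the space of linear relations among the $\delta_j\in\LL_b$.
\item[(L3)] The monodromy around $c_j$ is $T_j\gamma=\gamma+\lambda_j(\gamma)\delta_j$ with $\lambda_j=\pm\langle\,\cdot\,,\delta_j\rangle$, and $T_j\delta_j=(-1)^n\delta_j$. The intersection form on $\VV$ is nondegenerate, and the $\delta_j\in\VV_b$ are conjugate up to sign. So if $\VV\neq0$, then $\VV$ is irreducible and $T_j-1$ has image $\C\delta_j\ne 0$ on both $\VV$ and $\LL$. The kernel of $\LL\to\VV$ consists of tubes over cycles in $B$, and is constant.
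\item[(L4)] The map $H^{n-1}(X)\to H^{n-1}(Y)$ is onto, by the Lefschetz theorems. In particular $F^{n-1}H^{n-1}(Y)=H^0(X,\Omega_X^{n-1})$.
\item[(L5)] The space $A_1$ of logarithmic forms injects into $H^n(Y)$. For $\omega\in A_1$ the class of $\Res_D\omega$ is Poincar\'e dual to an element of $\VV_\infty$. So $\Res_D\omega$ is determined by its periods on $\VV_\infty$.
\end{itemize}

If $(X,D)$ is balanced then $A_{-m}\neq0$. Multiplying by a power of $w$ gives a form in $A_1$ with nonzero residue, so $\VV\neq0$. In Theorem~\ref{main} the second model then has $T_j\neq1$, so $\VV'\neq0$ too. \emph{From now on all models satisfy $\VV\neq0$.}

\begin{ex}
Condition (B1) holds for Fano manifolds in their anticanonical embedding, for Calabi-Yau, hyperk\"ahler and abelian varieties in every embedding, and for canonically embedded varieties. Condition (B2) holds for complete intersections in projective space with $K_X=\cO(a)$, $a\geq0$, and $D\in|\cO(d)|$ for any $d\geq1$. Take $m=\lfloor a/d\rfloor$.
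\end{ex}

\begin{ex}\label{projection}
Let $D\in|2H|$ with $H$ very ample, and let $X'$ be the blow-up of $X$ at a point of $B$. The strict transform $D'$ is very ample and $(X',D',w)$ is a Lefschetz model with the same critical points. The fiber $Y'_t$ is the union of $Y_t$ and a divisor isomorphic to $\C^{n-2}$. Since $H_n(Y'_t,Y_t)=H_{n-2}(\C^{n-2})=0$, we have $\LL'\cong\LL$.
\end{ex}

\begin{rem}
By (L3), $\VV$ is determined by the paths and the matrix $\langle\delta_i,\delta_j\rangle$, that is, by the Stokes data of $(Y,w)$. By (L2), $\LL$ records in addition the subspace $H_n(Y)\subset H_n(Y,Y_b)$.
\end{rem}

\subsection{The bundle of periods}

Let $\EE$ be $\LL$ or $\VV$. A section $\varphi$ of $\EE^\vee\otimes\cO$ assigns a holomorphic function $\varphi(\gamma)$ to each local flat section $\gamma$ of $\EE$. Near $c_j$ put $z=t-c_j$.

\begin{defi}
The \emph{bundle of periods} $\cM(\EE)$ is the extension of $\EE^\vee\otimes\cO$ to $\PP^1$ whose sections near $c_j$ are those $\varphi$ for which, on sectors, every $\varphi(\gamma)$ is bounded and $\varphi(\delta_j)=O(|z|^{n/2-1})$. We put
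\[
\cM_k=\cM(\EE)\otimes\cO((k-2)\infty),\qquad e_j(\varphi)=\lim_{z\to0}z^{1-n/2}\varphi(\delta_j),\qquad e=(e_1,\dots,e_N).
\]
\end{defi}

This is a vector bundle, and by (L3) it depends only on the local system $\EE$. To see the first claim, complete $\delta_j$ to a basis by vectors $\gamma$, chosen in $\ker\lambda_j$ if $n$ is odd. The functions
\begin{equation}\label{frame}
z^{1-n/2}\varphi(\delta_j),\qquad
\begin{cases}\varphi(\gamma)& n\text{ odd},\\[2pt]
\varphi(\gamma)-\frac{\lambda_j(\gamma)}{2\pi i}\varphi(\delta_j)\log z& n\text{ even},\end{cases}
\end{equation}
are single valued. Since $n\geq3$, the section $\varphi$ lies in $\cM(\EE)$ exactly when they are holomorphic at $z=0$.

If $\varphi$ is a global section of $\cM(\LL)$ and $\gamma$ lies in the constant system $\ker(\LL\to\VV)$, then $\varphi(\gamma)$ is bounded, hence constant. It is zero if $\varphi(\infty)=0$. So for $k\leq1$ the space $H^0(\cM_k)$ is the same for $\LL$ and for $\VV$.

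A holomorphic $n$-form $\omega$ on $Y$ gives a section over $\C-\Sigma$,
\[
\varphi_\omega(\gamma)=\int_\gamma\frac{\omega}{dw}.
\]
It lies in $\cM(\LL)$ near each $c_j$. Indeed, in Morse coordinates $x$ a cycle $\gamma$ can be represented near $x_j$ by vanishing spheres and transverse discs, on which $|\omega/dw|=O(1/|x|)$ is uniformly integrable because $n-1\geq2$. The standard computation on the vanishing sphere \cite{AGV} gives $\varphi_\omega(\delta_j)\in z^{n/2-1}\C\{z\}$ and
\begin{equation}\label{lead}
e_j(\varphi_\omega)=0\iff\omega(x_j)=0,\qquad e_j(\varphi_{v\omega})=v(x_j)\,e_j(\varphi_\omega)\quad(v\in\cO(Y)).
\end{equation}
For $\omega\in A_2$, the forms $\omega/dw$ extend over $t=\infty$ as a holomorphic family of logarithmic forms on $(D_t,B)$. Since $\varphi_{w\omega}=t\varphi_\omega$, we get maps $A_k\to H^0(\cM_k)$ for $k\leq2$, and
\begin{equation}\label{res}
(t\varphi_\omega)(\gamma)\big|_{t=\infty}=-\int_\gamma\Res_D\omega\qquad(\omega\in A_1).
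\end{equation}
Finally, if $\xi\in H_n(Y)$ corresponds to the relation $\sum a_j\delta_j=0$, then
\begin{equation}\label{thimble}
\int_\xi w^k\omega=\sum_ja_j\int_{c_j}^b t^k\varphi_\omega(\delta_j)\,dt.
\end{equation}
If the relation holds only in $\VV_b$, a chain in $D_b$ closes up $\sum a_j\Gamma_j$ to a cycle $\xi$ in $X$. Then \eqref{thimble} still holds for $k=0$ and $\omega\in A_0$.

\begin{theo}\label{periods}
Let $(X,D,w)$ be any Lefschetz model with $\VV\neq0$.
\begin{itemize}
\item[(a)] The map $A_2\to H^0(\cM(\LL))$ is surjective.
\item[(b)] The map $A_k\to H^0(\cM_k)$ is bijective for $k\leq1$.
\item[(c)] If $\omega\in A_2$ vanishes at all the $x_j$, then $\omega=dw\wedge\alpha$ with $\alpha\in H^0(X,\Omega^{n-1}_X)$, and $\varphi_\omega=0$. In particular $e$ is injective on $H^0(\cM(\LL))$.
\end{itemize}
\end{theo}

\subsection{Isomonodromic deformations}\label{sec:iso}

Near a Lefschetz potential, the critical points and the critical values depend holomorphically on $w$. The map $c=(c_1,\dots,c_N)$ has differential
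\[
dc(v)=(v(x_1),\dots,v(x_N)),\qquad v\in V.
\]
For balanced models its image can be read off from the monodromy. We regard $\C^N$ as a ring, and take $\EE=\LL$ if $m=-1$ and $\EE=\VV$ if $m\geq0$.

\begin{lemma}\label{tangent}
If $(X,D)$ is balanced, then $dc:V\to\C^N$ is injective, with image
\[
\{u\in\C^N\ :\ u\cdot e(H^0(\cM_{-m}))\subset e(H^0(\cM_{1-m}))\}.
\]
\end{lemma}

\begin{proof}
Suppose $dc(v)=0$ and take $0\neq\omega\in A_{-m}$. Theorem~\ref{periods}(c) applies to $v\omega$. If $m=-1$, then $X$ is Fano, so $H^0(X,\Omega^{n-1}_X)=0$ and $v\omega=0$. If $m\geq0$, then $v\omega\in A_1$ and $\varphi_{v\omega}=0$, so again $v\omega=0$.

By Theorem~\ref{periods} and \eqref{lead}, a vector $u$ satisfies the stated condition if and only if for each $\omega\in A_{-m}$ there is $\mu(\omega)\in A_{1-m}$ with $\mu(\omega)(x_j)=u_j\omega(x_j)$ for all $j$. This holds for $u=dc(v)$, with $\mu(\omega)=v\omega$.

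Conversely, suppose that it holds for $u$. In case (B1), $A_{-m}$ is spanned by a form $\omega$ without zeros on $Y$, and $A_{1-m}=V\omega$. So $u\in dc(V)$. In case (B2), choose a nonzero section $\theta$ of $K_X^{-1}((2m+1)D)$. For $\omega_1,\omega_2\in A_{-m}$ the form
\[
\theta\cdot\big(\omega_1\,\mu(\omega_2)-\omega_2\,\mu(\omega_1)\big)\in A_2
\]
vanishes at all the $x_j$, so it is zero by Theorem~\ref{periods}(c). Hence the rational function $v=\mu(\omega)/\omega$ does not depend on $\omega$. As $A_{-m}$ generates $K_X(-mD)$, we get $v\in V$ and $dc(v)=u$.
\end{proof}

We now move the critical values. Let $U\subset\C^N$ be a small polydisc around their initial position $c^0$. The system $\EE$ extends uniquely to the complement of the divisors $\{t=c_j\}$ in $\PP^1\times U$. The frames \eqref{frame} extend $\cM_k$ to a vector bundle on $\PP^1\times U$, on which the $e_j$ are holomorphic. Write $\cM_{k,c}$ for its restriction over $c\in U$. The local system of a nearby potential $w$ is the one over $c(w)$, since the pairs $(D_t,B)$ vary in a smooth family.

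The dimension of $H^0(\cM_{k,c})$ can jump, so we use the following device. Given a holomorphic family of matrices $M(c)$, keep a maximal set of rows that are independent at $c^0$. Near $c^0$ their common kernel is a holomorphic subbundle. It contains $\ker M(c)$ for all $c$, with equality at $c^0$. We call it an \emph{envelope} of the kernels.

For $r\gg0$ the spaces $H^0(\cM_{r,c})$ form a vector bundle near $c^0$. The subspace $H^0(\cM_{k,c})$ is cut out by the vanishing of Laurent coefficients at $\infty$. Let $W^k$ be an envelope of these subspaces. We shrink $U$ freely.

Assume now the hypotheses of Theorem~\ref{main}. We denote the given potentials by $w_0,w'_0$ and identify $\EE$ with $\EE'$. The identification preserves the lines $\C\delta_j$ by (L3). After multiplying the thimbles of the second model by constants, we may assume $\delta_j=\delta'_j$.

\begin{prop}\label{psi}
There is a holomorphic map $\psi$ from a neighborhood of $w'_0$ in $V'$ to $V$ such that $\psi(w_0')=w_0$ and $c(\psi(w'))=c'(w')$.
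\end{prop}

\begin{proof}
By Theorem~\ref{periods}(c), $e$ embeds $W^{-m}$ and $W^{1-m}$ as subbundles of $\cO_U^N$. The spaces
\[
T_c=\{u\in\C^N:u\cdot e(W^{-m}_c)\subset e(W^{1-m}_c)\}
\]
are therefore the kernels of a holomorphic family of matrices. Let $\cT$ be an envelope. It is a holomorphic distribution on $U$, of rank $\dim V$ by Lemma~\ref{tangent}.

Both $c$ and $c'$ are tangent to $\cT$. Indeed, let $c=c'(w')$. By Theorem~\ref{periods}(b) the space $H^0(\cM_{-m,c})$ has dimension $\dim A'_{-m}$, as it does at $c^0$. So it equals $W_c^{-m}$, and it consists of the periods of $A'_{-m}$. Since $V'A'_{-m}\subset A'_{1-m}$, formula \eqref{lead} gives $dc'(V')\subset T_c\subset\cT_c$. The same argument applies to the first model.

Thus the image of $c$ is an integral manifold of $\cT$ of full dimension. Choose coordinates $(p,q)$ on $U$ in which $\cT$ is given by $dq=\Lambda(p,q)\,dp$ and this manifold is a graph $q=q(p)$. Along the image under $c'$ of an arc starting at $w'_0$, the functions $q$ and $q(p)$ solve the same differential equation with the same initial value. So the image of $c'$ lies in that of $c$, and we put $\psi=c^{-1}\circ c'$.
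\end{proof}

The potentials $w'$ and $\psi(w')$ have the same local system. By Theorem~\ref{periods}(b) there is an isomorphism
\[
\Theta_{w'}:A'_1\to A_1,\qquad \varphi_{\Theta_{w'}\omega'}=\varphi_{\omega'},
\]
which maps $A_0'$ onto $A_0$. Here periods are taken with respect to $\psi(w')$ and $w'$.

\subsection{Reconstruction of the model}

The main point is that $\psi$ is linear. This is easier when $X$ carries a holomorphic $n$-form.

\begin{prop}\label{lin1}
If $m\geq0$, then $\psi$ is the restriction of a linear map.
\end{prop}

\begin{proof}
Let $\omega'\in A_0'$. A class $\xi\in H_n(Y)$ gives a relation among the $\delta_j$ in $\VV_b=\VV'_b$, hence a cycle $\xi'$ in $X'$ that moves continuously with $w'$. By \eqref{thimble} we have $\int_\xi\Theta_{w'}\omega'=\int_{\xi'}\omega'$, which does not depend on $w'$. So $\Theta_{w'}$ is constant on $A'_0$, by (L5).

The identification of $\VV_\infty\subset H_{n-1}(D)$ with $\VV'_\infty\subset H_{n-1}(D')$ is flat, so it does not depend on $w'$ either. By \eqref{res} and (L5), the linear map $R=\Res_D\circ\,\Theta_{w'}$ on $A'_1$ is constant.

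Choose $\omega\in A_0$ that does not vanish identically on $D$, for instance by multiplying a nonzero element of $A_0$ by a power of $w_0$. Write $\omega=\Theta\omega'$. Multiplication by the potential corresponds to multiplication by $t$, so $\psi(w')\omega=\Theta_{w'}(w'\omega')$. Therefore
\[
\Res_D(\psi(w')\omega)=R(w'\omega')
\]
is linear in $w'$. The kernel of $v\mapsto\Res_D(v\omega)$ consists of the constants, so $\psi$ is linear modulo constants. By (L1), $\sum_jc_j$ is a linear function on $V$, with value $N\neq0$ at $1$. Its composition with $\psi$ is the linear function $\sum_jc_j'$. Hence $\psi$ is linear.
\end{proof}

Now let $(X,D)$ be anticanonical. Choose $s_0\in H^0(X,K_X^{-1})$ with divisor $D$, put $\Omega=1/s_0$, and identify $V$ with $H^0(X,K_X^{-1})$ by $w\mapsto ws_0$. Consider the homogeneous polynomial maps
\[
\Pi_k:V\to H^n(Y),\qquad\Pi_k(w)=[w^k\Omega],\qquad k\geq0.
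\]
The linear map $\Pi_1$ has a kernel when $X$ has vector fields, so we use all the $\Pi_k$.

\begin{lemma}\label{finite}
The map sending $w\in V$ to the polynomial $\Delta(w-t)\in\C[t]$ is finite.
\end{lemma}

\begin{proof}
The coefficients are homogeneous in $w$, so it suffices to show that $w=0$ if $\Delta(w-t)$ has no root other than $0$. This is clear for constant $w$. Otherwise the divisors of $s_0-\tau ws_0$, $\tau\in\C$, form a smooth projective family over $\C$ whose total space is birational to $X$. Its monodromy is trivial. By the global invariant cycle theorem \cite[4.1.1]{De}, the nonzero holomorphic $(n-1)$-form on $D$ comes from a smooth compactification of the total space. This contradicts $H^0(X,\Omega_X^{n-1})=0$.
\end{proof}

\begin{lemma}\label{inj}
Two Lefschetz potentials $w,\tilde w\in V$ with $\Pi_k(w)=\Pi_k(\tilde w)$ for all $k$ are equal.
\end{lemma}

\begin{proof}
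Put $s=ws_0$ and $\tilde s=\tilde ws_0$. The algebraic group $G=\operatorname{Aut}^0(X)$, with Lie algebra $\mathfrak g$, acts on $V$. By (L4) we have $H^0(T_X(-\log D))=H^0(\Omega^{n-1}_X(\log D))=0$. So $D$, and likewise every smooth anticanonical divisor, has finite stabilizer.

\emph{Step 1: the two pencils agree up to $G$ near $D$.} For $\sigma\in V$ near $s_0$, let $P(\sigma)\in H^n(Y)$ be given by integrating $1/\sigma$ over fixed cycles representing a basis of $H_n(Y)$. The map $P$ is invariant under elements of $G$ near $1$, and its differential at $s_0$ is $-\Pi_1$.

The kernel of $\Pi_1$ is $\mathfrak gs_0$. To see this, recall from \cite[Ch.~6]{Vo1} that $[v\Omega]$ lies in $F^{n-1}H^n(Y)$, and that its image in $H^1(\Omega_X^{n-1}(\log D))$ is, up to sign, the coboundary of $v\Omega$ for the sequence
\[
0\to\Omega_X^{n-1}(\log D)\to\Omega_X^{n-1}(D)\xrightarrow{\ d\ }K_X(2D)/K_X(D)\to0.
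\]
If $[v\Omega]=0$, it follows that $v\Omega=d(\iota_\zeta\Omega)+a\Omega$ with $\zeta\in\mathfrak g$ and $a\in\C$. Then $a=0$ by (L5), so $vs_0\in\mathfrak gs_0$.

Consequently $P$ is injective on a small slice transverse to the orbit of $s_0$. By hypothesis $P(s_0-\tau s)=\sum\tau^k\Pi_k(w)=P(s_0-\tau\tilde s)$. So there is a holomorphic germ $h(\tau)\in G$ with
\begin{equation}\label{germ}
h(0)=1,\qquad h(\tau)(s_0-\tau s)=s_0-\tau\tilde s.
\end{equation}

\emph{Step 2: extension over a complete curve.} As stabilizers are finite, the germ $(\tau,h(\tau))$ lies on an algebraic curve of solutions of the equation in \eqref{germ}. Let $C$ be its smooth projective model and $\rho:C\to\PP^1$ the map given by $\tau$. Let $\cD,\tilde\cD\subset X\times C$ be the pullbacks of the two pencils. Then $h$ is a birational map $\cD\dashrightarrow\tilde\cD$ over $C$.

It matches the relative volume forms $\Res\,(s_0-\tau s)^{-1}$ and $\Res\,(s_0-\tau\tilde s)^{-1}$. These generate the relative dualizing sheaves, after multiplication by $\tau$ near $\rho^{-1}(\infty)$. So for each $y\in C$ the map is crepant for the pairs $(\cD,\cD_y)$ and $(\tilde\cD,\tilde\cD_y)$. The fibers are irreducible of dimension $\geq2$ and have at worst nodes. By inversion of adjunction \cite[5.50]{KM} both pairs are purely log terminal, so in each of them the fiber is the only divisorial valuation with log discrepancy zero. Hence $h$ is an isomorphism in codimension one.

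\emph{Step 3: $h$ is constant.} The map $h$ preserves the restriction of $K_X^{-1}$ up to a combination of fibers. Let $Q$ and $\tilde Q$ be the direct images of this line bundle on $C$. Then $h$ induces an isomorphism $Q\cong\tilde Q\otimes\mathcal A$ for a line bundle $\mathcal A$ on $C$. Since $H^1(X,\cO)=0$,
\[
Q=(V\otimes\cO_C)/\rho^*\cO(-1)\cong\rho^*\cO(1)\oplus\cO_C^{\dim V-2},
\]
where the first summand is the image of the plane $\langle s_0,s\rangle$. The same holds for $\tilde Q$. Comparing degrees gives $\deg\mathcal A=0$, so the summands of positive degree correspond. This means that $h(\tau)\langle s_0,s\rangle=\langle s_0,\tilde s\rangle$.

Setting $\tau=0$, we see that the two planes coincide. So $h(\tau)$ acts on the pencil, and by continuity it fixes each of the $N$ singular members. We have $N\geq3$, for otherwise by biduality the anticanonical image of $X$ would be a point or a quadric. Thus $h(\tau)$ fixes every member, in particular $D$. As the stabilizer of $D$ is finite, $h(\tau)=1$ and $s=\tilde s$.
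\end{proof}

\begin{prop}\label{lin2}
If $m=-1$, then $\psi$ is the restriction of a linear map.
\end{prop}

\begin{proof}
By (L2), the identification $\LL=\LL'$ identifies $H_n(Y)$ with $H_n(Y')$, independently of $w'$. Let $\Omega'\in A_1'$ satisfy $\Theta_{w'_0}\Omega'=\Omega$. Formula \eqref{thimble} gives
\[
[\psi(w')^k\,\Theta_{w'}\Omega']=[w'^k\Omega']\qquad\text{in } H^n(Y)=H^n(Y').
\]
For $k=0$ this shows, by (L5), that $\Theta_{w'}\Omega'=\Omega$ for all $w'$. So the graph of $\psi$ lies in the algebraic cone $I\subset V'\times V$ defined by
\[
\frac{\Delta(w-t)}{\Delta(1)}=\frac{\Delta'(w'-t)}{\Delta'(1)}\ \text{ in }\C[t],\qquad \Pi_k(w)=[w'^k\Omega']\ \text{ for all }k.
\]
Let $I_0$ be an irreducible component containing the graph. The projection $I_0\to V'$ is dominant, and it is finite by Lemma~\ref{finite}. If $(w',w)\in I$ and $w'$ is Lefschetz, then $w$ is Lefschetz by (L1), and $w$ is determined by $w'$ by Lemma~\ref{inj}. So $I_0\to V'$ is finite and birational, hence an isomorphism. Therefore $\psi$ extends to a polynomial map whose graph is a cone. Such a map is linear.
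\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have a linear map $\psi:V'\to V$ with $\psi(w'_0)=w_0$ and $c\circ\psi=c'$ near $w_0'$. Differentiating, we get
\begin{equation}\label{match}
(\psi v')\big(x_j(\psi w')\big)=v'\big(x'_j(w')\big)\qquad(v'\in V')
\end{equation}
for all $w'$ near $w'_0$. In particular $\psi(1)=1$, by Lemma~\ref{tangent}.

The variety $Y'$ is closed in the affine space of functionals on $V'$ that take the value $1$ at $1$. The transpose of $\psi$ gives a morphism $g$ from $Y$ to this affine space, and \eqref{match} says that $g(x_1(\psi w'))=x_1'(w')$. The map $w'\mapsto x'_1(w')$ is a submersion to $Y'$, because its differential is $v'\mapsto-\operatorname{Hess}(w')^{-1}dv'$ and $V'$ embeds $Y'$. So $w'\mapsto x_1(\psi w')$ has rank $n$ as well. Hence $g$ maps an open subset of $Y$ onto an open subset of $Y'$. It follows that $g:Y\to Y'$ is a dominant morphism with $g^*=\psi$ on $V'$. In particular $\psi$ is injective and $w_0=w_0'\circ g$.

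Choose $w'$ near $w_0'$ so that $g$ is finite \'etale over $x_1'(w')$. Every preimage of this point is a critical point of the Lefschetz potential $\psi(w')$, and they all have the same critical value. So $g$ has degree one. This proves (a).

For (b), note that a balanced pair is anticanonical exactly when $A_0=0$, and that $A_0\cong A_0'$. So we may exchange the two models, and we get $\dim V=\dim V'$. Then $\psi$ is bijective, and it identifies the projective embeddings of $X$ and $X'$. An automorphism of $(X,D,w_0)$ fixes every $x_j$, so it acts trivially on $V$ by Lemma~\ref{tangent}. This gives uniqueness.
\end{proof}

\subsection{The realization of periods}\label{sec:hodge}

It remains to prove Theorem~\ref{periods}. Let $Z$ be the blow-up of $X$ along $B$, with exceptional divisor $E=B\times\PP^1$, and let $f:Z\to\PP^1$ extend $w$. Put $F=f^{-1}(\infty)$ and $S=E+F$, so that $Y=Z-S$. The sheaves of adapted forms are
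\[
\Omega^p_f=\{\alpha\in\Omega^p_Z(\log S):dw\wedge\alpha\in\Omega_Z^{p+1}(\log S)\}.
\]
Here $S$ has normal crossings, $F$ is reduced, and $f$ has no critical points on $E$. In this situation \cite[Lemmas~2.19 and 2.21]{KKP} (see also \cite{ESY}) state that
\[
\sum_{p+q=a}\dim H^q(Z,\Omega_f^p)=\dim H^a(Y,Y_b)\qquad\text{for all }a.
\]
By (L2), $H^q(Z,\Omega^p_f)=0$ unless $p+q=n$.

Let $\mathcal Q^p=\Omega^p_{Z/\PP^1}(\log E)$. For $p\leq n-1$ there are exact sequences
\begin{gather}
0\to\Omega^0_f\xrightarrow{dw}\cdots\xrightarrow{dw}\Omega_f^p\to\mathcal Q^p(-F)\to0,\label{kos}\\
0\to\mathcal Q^{p-1}(-F)\xrightarrow{dw}\Omega_Z^p(\log S)\to\mathcal Q^p\to0.\label{rel}
\end{gather}
Away from $F$ they follow from the exactness below degree $n$ of the Koszul complex of $dw$, whose zeros are isolated. Near $F$ put $\tau=1/w$. In local product coordinates $\Omega^p_f=\tau\mathcal Q^p\oplus\frac{d\tau}{\tau}\wedge\mathcal Q^{p-1}$, and both sequences are exact by inspection. From \eqref{kos} we obtain
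\begin{equation}\label{van}
H^q(Z,\mathcal Q^p(-F))=0\qquad\text{if }p+q\neq n.
\end{equation}

Define a complex $\cK^\bullet$ by $\cK^p=\mathcal Q^p$ for $p\leq n-2$ and $\cK^{n-1}=K_Z(E+2F)$. Multiplication by $dw$ identifies $\mathcal Q^{n-1}$ with the subsheaf of $\cK^{n-1}$ of forms vanishing at all the $x_j$. The differential of $\cK^\bullet$ is the relative de Rham differential, followed in the last step by this inclusion. We have
\[
H^0(\cK^{n-1})=A_2,\qquad H^0(\cK^{n-1}(-F))=A_1.
\]
There is also a map of complexes $\Omega^\bullet_Z(\log S)\to\cK^\bullet$, and hence a map $H^{n-1}(Y)\to\HH^{n-1}(\cK^\bullet)$.

\begin{lemma}\label{span}
The space $\HH^{n-1}(Z,\cK^\bullet(-F))$ is the image of $A_1$. The space $\HH^{n-1}(Z,\cK^\bullet)$ is the sum of the images of $A_2$ and $H^{n-1}(Y)$.
\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{van}. For the second, let $\sigma$ denote the quotient complex formed by the terms of degree $\leq n-2$. We must show that the composite
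\[
H^{n-1}(Y)\to\HH^{n-1}(\sigma\Omega_Z^\bullet(\log S))\to\HH^{n-1}(\sigma\cK^\bullet)
\]
is onto. The first map is onto because the logarithmic Hodge spectral sequence degenerates \cite{De}. By \eqref{rel}, the kernel of $\sigma\Omega^\bullet_Z(\log S)\to\sigma\cK^\bullet$ has the term $\mathcal Q^{p-1}(-F)$ in degree $p$. Its $\HH^n$ vanishes by \eqref{van}, so the second map is onto.
\end{proof}

\begin{lemma}\label{lift}
For $\epsilon=0,1$, every global section of $\cM(\LL)(-\epsilon\infty)$ is obtained by integrating a class in $\HH^{n-1}(Z,\cK^\bullet(-\epsilon F))$ over $\LL$.
\end{lemma}

\begin{proof}
We work in the analytic topology. The sheaves $\mathbb R^if_*\cK^\bullet$ are coherent. Put $\cH=\mathbb R^{n-1}f_*\cK^\bullet$. Off $\Sigma$ it is the bundle with fibers $H^{n-1}(Y_t)$. Integration gives a map
\[
\pi:\cH\to\jmath_*(\LL^\vee\otimes\cO),\qquad\jmath:\PP^1-\Sigma\hookrightarrow\PP^1.
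\]

We claim that the image of $\pi$ contains $\cM(\LL)$. This is clear off $\Sigma$. Let $\mathbf D$ be a small disc around $c_j$. By the relative logarithmic Poincar\'e lemma along $E$, the hypercohomology of $\cK^\bullet$ is the same on $f^{-1}(\mathbf D)$ and on $w^{-1}(\mathbf D)\subset Y$. So holomorphic $n$-forms on $Y$, and classes in $H^{n-1}(w^{-1}(\mathbf D))$, define sections of $\cH$ over $\mathbf D$.

Let $\varphi$ be a germ of $\cM(\LL)$ at $c_j$. As $Y$ is affine, there is an $n$-form $\eta$ on $Y$ with $\eta(x_j)\neq0$. By \eqref{lead} we can subtract a holomorphic multiple of $\varphi_\eta$ and assume that $\varphi(\delta_j)=0$ identically. By \eqref{frame}, $\varphi$ is then a holomorphic combination of flat functionals on $\LL$ that kill $\delta_j$. Each of these is the restriction of a class in $H^{n-1}(Y_t)$ that kills $\delta_j$. Such a class extends to $w^{-1}(\mathbf D)$, which is obtained from $Y_t$, up to homotopy, by attaching an $n$-cell along $\delta_j$. This proves the claim.

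Let $\cN=\ker\pi$, and let $\cN_0\subset\cN$ be generated by the global sections that come from $H^{n-1}(X)$. By (L2) and (L4) the two sheaves agree off $\Sigma$. So $\cN/\cN_0$ is the torsion subsheaf of $\cH/\cN_0$. Since $\cN_0$ is a quotient of a trivial bundle, $H^1(\PP^1,\cN(-\epsilon\infty))=0$. Thus our section lifts to $H^0(\cH(-\epsilon\infty))$. It lifts further to $\HH^{n-1}(Z,\cK^\bullet(-\epsilon F))$ by the Leray spectral sequence, as the base is a curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{periods}]
Classes from $H^{n-1}(Y)$ vanish on $\LL$. So Lemmas~\ref{span} and~\ref{lift} give (a), and the surjectivity in (b) for $k=1$.

Let $\omega\in A_k$ with $k\leq1$, and suppose that $\varphi_\omega\in H^0(\cM_{k-1})$. By \eqref{res} and (L5) the form $w^{1-k}\omega\in A_1$ has zero residue, so $\omega\in A_{k-1}$. Descending induction on $k$ now gives surjectivity for all $k\leq1$. It also gives injectivity, since $A_k=0$ for $k\ll0$. This proves (b).

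In (c), the form $\omega$ is $dw$ times a section of $\mathcal Q^{n-1}$. By \eqref{van} we have $H^1(\mathcal Q^{n-2}(-F))=0$. So by \eqref{rel} this section lifts to
\[
\alpha\in H^0(Z,\Omega_Z^{n-1}(\log S))=F^{n-1}H^{n-1}(Y)=H^0(X,\Omega_X^{n-1}).
\]
The form $\alpha$ is closed and the vanishing cycles bound in $Y$, so $\varphi_\omega=0$. The injectivity of $e$ follows from this, from (a) and from \eqref{lead}.
\end{proof}

\section{Monodromy data of geometric origin}\label{sec:further}

We give two complements to Theorem~\ref{main}. The first corresponds to the existence half of Riemann's theorem. The second replaces monodromy by point counts.

\subsection{Moving the critical values}

Let $(X,D,w_0)$ be an anticanonical Lefschetz model with volume form $\Omega$. Let $c(r)$, $0\leq r\leq1$, be a path of $N$-tuples of distinct points of $\C$ that starts at the critical values of $w_0$. Dragging the vanishing paths along, we obtain local systems $\LL_{(r)}$. Their vanishing cycles satisfy a fixed space of relations, namely $H_n(Y)$.

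\begin{theo}\label{exist}
The path $c(r)$ is the path of critical values of a continuous family of Lefschetz potentials in $V$ starting at $w_0$ if and only if, for each $r$, there is a section $\varphi$ of $\cM(\LL_{(r)})$ that vanishes at $\infty$ and satisfies
\begin{equation}\label{cond}
\sum_ja_j\int_{c_j}^b\varphi(\delta_j)\,dt=\int_\xi\Omega\qquad\text{for every }\xi=\sum a_j\Gamma_j\in H_n(Y).
\end{equation}
The family is then unique.
\end{theo}

Thus the persistence of a single period is the only obstruction to algebraicity. This is in the spirit of Simpson's non-abelian Noether--Lefschetz loci \cite{Si}.

\begin{proof}
Necessity follows from \eqref{thimble}, and uniqueness from Lemma~\ref{tangent}. Suppose a family exists for $r<r_1$. By Lemma~\ref{finite} it has a limit at $r_1$, and the limit is Lefschetz by (L1). So it suffices to prove a local statement: near the critical values $c^0$ of a Lefschetz potential, the set $J\subset U$ where $\varphi$ exists is the image of $c$.

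The envelope $W^1$ of Section~\ref{sec:iso} is a line bundle. Choose a generator $\varphi_c$, normalized so that \eqref{cond} holds for one $\xi$ with $\int_\xi\Omega\neq0$. Then $\varphi_{c^0}=\varphi_\Omega$. The set $J$ is defined by the holomorphic equations \eqref{cond} for $\varphi_c$ and by the condition $\varphi_c=O(1/t)$. It contains the smooth image of $c$. So it is enough to show that every Zariski tangent vector $u$ to these equations at $c^0$ lies in $dc(V)$.

Write $\partial$ for the derivative in the direction $u$ at fixed $t$. By \eqref{cond}, the numbers $\partial\int_{c_j}^b\varphi_c(\delta_j)\,dt$ satisfy all the linear relations among the $\delta_j$. So they are the values $\ell(\delta_j)$ of some $\ell\in\LL_b^\vee$. Put
\[
\chi(\gamma)=\ell(\gamma)+\partial\int_b^t\varphi_c(\gamma)\,dt.
\]
Along the $j$-th path we have $\chi(\delta_j)=\partial\int_{c_j}^t\varphi_c(\delta_j)\,dt$. The integrand $\varphi_c(\gamma)$ is bounded near $c_j$, so continuation around $c_j$ adds $\lambda_j(\gamma)\int_{c_j}^t\varphi_c(\delta_j)\,dt$ to $\int_b^t\varphi_c(\gamma)\,dt$. It therefore takes $\chi(\gamma)$ to $\chi(T_j\gamma)$. So $\chi$ is a single valued section of $\LL^\vee\otimes\cO$ on $\C-\Sigma$.

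By \eqref{frame}, each $\chi(\gamma)$ is bounded near $c_j$, and
\[
\chi(\delta_j)=-u_j\,\varphi_\Omega(\delta_j)+O(|z|^{n/2}).
\]
At $\infty$ the section $\chi$ is single valued with derivative $\partial\varphi_c=O(1/t)$, so it is holomorphic. Hence $\chi\in H^0(\cM(\LL))$. Since $A_2=V\Omega$, Theorem~\ref{periods}(a) gives $\chi=\varphi_{v\Omega}$ for some $v\in V$. By \eqref{lead}, $u=-dc(v)$.
\end{proof}

\subsection{Point counts}

\begin{cor}
Let $(X,D,w)$ and $(X',D',w')$ be balanced Lefschetz models of dimension $n\geq3$, defined over a number field $k$ and not anticanonical. Suppose that for almost all primes of $k$, every finite extension $\mathbb F_q$ of the residue field, and every $t\in\mathbb F_q$, we have $\#D_t(\mathbb F_q)=\#D'_t(\mathbb F_q)$. Then the two models are isomorphic over $k$.
\end{cor}

\begin{proof}
Restrict to an open subscheme of the affine line over $\cO_k$ on which both families are smooth and $\ell$ is invertible. By the Chebotarev density theorem, the virtual $\ell$-adic local systems $\sum_i(-1)^iR^if_*\mathbb Q_\ell$ of the two pencils agree there. On the geometric fundamental group their only nontrivial constituents are $\VV$ and $\VV'$. By (L3) these are irreducible and ramified at every critical value. Hence $\Sigma=\Sigma'$ and $\VV\cong\VV'$. The isomorphism given by Theorem~\ref{main}(b) is unique, so it is invariant under $\operatorname{Aut}(\C/k)$ and is defined over $k$.
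\end{proof}

\end{document}
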